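\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\begin{frontmatter}
\title{Validity of the `0-1' test for Ricker's population model at every nonresonant frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the `0-1' test for chaos, applied to the population series of Ricker's model, gives the correct answer for almost every growth parameter and every frequency that is not a rational multiple of $\pi$. This holds along a single orbit, with an averaging length only proportional to the lag. The main step is to find all observables, in a large analytic class, for which diffusion can fail. That step applies whenever there is an absolutely continuous invariant probability, and needs no rate of mixing.
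\end{abstract}
\end{frontmatter}

Ricker \cite{Ricker} described the size of successive generations of a fish stock by the map
\begin{equation}
x_{n+1}=F(x_n),\qquad F(x)=Axe^{-x},\qquad x_0>0, \label{map}
\end{equation}
where we take $A>1$. Moran \cite{Moran} used a map of the same kind for insects. Depending on $A$, the population may settle on a cycle or fluctuate chaotically. Syta and Litak \cite{SL} separated these regimes numerically with the `0-1' test of Gottwald and Melbourne \cite{GM04,GM05}, which needs neither a reconstructed phase space nor a Lyapunov exponent. In this paper we prove that their procedure is asymptotically correct.

For a frequency $c$, the test forms the displacement $p$, its mean square over $N$ starting times, and a growth exponent:
\begin{gather}
p(n)=\sum_{j=1}^n x_j\cos(jc),\qquad
M_N(n)=\frac1N\sum_{j=1}^N\big(p(j+n)-p(j)\big)^2, \label{pM}\\
K_N(n)=\frac{\ln(M_N(n)+1)}{\ln n}. \label{K}
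\end{gather}
We write $M(n)=\lim_{N\to\infty}M_N(n)$. Bounded motion of $p$ gives $K\approx0$ and Brownian-like motion gives $K\approx1$. The choices in Ref.~\cite{SL} were $c=3.7$ and $N=n/20$.

The closest rigorous work is that of Gottwald and Melbourne \cite{GM09}, based on Ref.~\cite{MG08}. For almost every chaotic logistic map they obtain $K=1$ at all nonresonant frequencies, unless the measured observable lies in a degenerate subspace of infinite codimension. For a prescribed nonconstant observable with exponentially decaying correlations, they obtain $K=1$ outside a finite set of frequencies, which is not located. Positivity of the power spectrum for typical observables was later extended to slowly mixing intermittent maps \cite{GM16}. In all these results $N$ tends to infinity before $n$.

Thus they do not cover a given observable at a given frequency such as $3.7$, nor the regime $N<n$. The first restriction matters here, because the population is not a typical observable. By Eq.~(\ref{map}),
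\begin{equation}
x_j=\ln A+\ln x_j-\ln x_{j+1}, \label{cob}
\end{equation}
so its fluctuations cancel at $c=0$. We shall show that they cancel at no other frequency.

The periodic case is elementary and known \cite{SL,GM09}. If the orbit tends to a hyperbolic attracting cycle of period $r$, then $x_j=\sum_{k=0}^{r-1}\alpha_ke^{2\pi ikj/r}$ up to an exponentially small error. Summing geometric series, we get for $rc\notin2\pi\mathbb Z$
\begin{equation}
\sup_n|p(n)|\le\sum_{k=0}^{r-1}\frac{|\alpha_k|}{|\sin(c/2+\pi k/r)|}+C. \label{per}
\end{equation}
Hence $K_N(n)=O(1/\ln n)$ uniformly in $N$. The convergence is slow, and the constant is large near a resonance. This is compatible with the value $K\approx0.38$ reported in Ref.~\cite{SL} inside a periodic window.

For the chaotic case, call $A$ \emph{stochastic} if $F$ has an absolutely continuous invariant probability $\mu$. Expectations and variances refer to $x_0$ distributed by $\mu$. An \emph{observable} is a nonconstant function $v$, holomorphic in $\mathbb C\setminus(-\infty,0]$ and real on $(0,\infty)$. It is \emph{tempered} if $|v(x)|\le C|x|^k$ for some $k$ and all large $|x|$ in this domain. Examples are $x$, $\ln x$, $\sqrt x$, $\ln(1+x)$ and $x/(1+x)$. Put
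\begin{equation}
Z_n=\sum_{j=1}^ne^{ijc}v(x_j).
\end{equation}
We call $c$ \emph{degenerate} for $v$ if there is an entire function $\chi$ with
\begin{equation}
v(x)=e^{ic}\chi(\ln F(x))-\chi(\ln x)+\mathrm{const}\qquad\text{for all }x>0. \label{deg}
\end{equation}
Then $Z_n$ telescopes and its variance is bounded. Our first result says that this global identity is the only obstruction to diffusion.

\medskip\noindent{\bf Theorem 1.} {\it Let $A$ be stochastic and let $v$ be an observable.

(a) If $c$ is not degenerate, then $\liminf_{n\to\infty}n^{-1}\Var Z_n>0$.

(b) If no $c$ is degenerate, there is $\delta>0$ such that, for all finite complex sequences $(a_j)$,
\begin{equation}
\Var\sum_ja_jv(x_j)\ge\delta\sum_j|a_j|^2. \label{floor}
\end{equation}

(c) If $v$ is tempered and $c$ is degenerate, then $\chi$ is a polynomial and $c\in\pi\mathbb Z$. The observable $\ln x$ has no degenerate frequency, and those of $x$ are exactly the multiples of $2\pi$.}
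\medskip

The proof is in Appendices B and C, after preliminaries in Appendix A. Both exceptions in (c) occur: $x$ is degenerate at $0$, and $2\ln x-x$ is degenerate at $\pi$.

By (b) and (c), the logarithm of the population fluctuates at least as much as a white noise under every linear filter. Inserting Eq.~(\ref{cob}) gives the first assertion of the next statement.

\medskip\noindent{\bf Corollary 2.} {\it For every stochastic $A$ there is $\delta>0$ such that, for all finite sequences $(a_j)$ extended by zero,
\begin{equation}
\Var\sum_ja_jx_j\ge\delta\sum_j|a_j-a_{j-1}|^2. \label{floorx}
\end{equation}
For every $c\notin\pi\mathbb Q$, Lebesgue almost every $x_0$ and all $n\ge1$,
\begin{equation}
M(n)\ge\delta\big(1+2(n-1)\sin^2(c/2)\big). \label{Mlow}
\end{equation}}

To obtain Eq.~(\ref{Mlow}), take $v(x)=x$ and note that
\begin{equation}
D_j:=p(j+n)-p(j)=\re\big(e^{ijc}Z_n\circ F^j\big). \label{Dj}
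\end{equation}
So $2D_j^2=|Z_n|^2\circ F^j+\re(e^{2ijc}Z_n^2\circ F^j)$. By the ergodic theorem the time average of $e^{2ijc}Z_n^2\circ F^j$ converges to zero or to an eigenfunction with eigenvalue $e^{-2ic}$. All eigenvalues are roots of unity (Appendix A), so the limit is zero. Thus $M(n)=\frac12\E|Z_n|^2$, and Eq.~(\ref{floorx}) applies with $a_j=e^{ijc}$, $1\le j\le n$.

We can now treat the statistic that is actually computed from a finite series.

\medskip\noindent{\bf Theorem 3.} {\it For Lebesgue almost every $A>1$, one of the following alternatives holds. In each, $c\notin\pi\mathbb Q$ and $\varepsilon>0$ are arbitrary, and the assertion is for Lebesgue almost every $x_0>0$.

(a) The Lyapunov exponent is negative, and $K_N(n)=O(1/\ln n)$ uniformly in $N$.

(b) The Lyapunov exponent is positive, and there are $\delta,C>0$ such that
\begin{equation}
\frac{\delta n}{\ln n}\le M_N(n)\le Cn\ln n \label{finite}
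\end{equation}
for all sufficiently large $n$ and all $N\ge\varepsilon n$. In particular,
\[
K_N(n)=1+O(\ln\ln n/\ln n)\qquad\text{uniformly in }N\ge\varepsilon n.
\]}

The proof is in Appendix D. Since $\pi$ is irrational, the theorem includes $c=3.7$ and $N=n/20$. The arguments also apply to the logistic family (end of Appendix C). There they show that no polynomial of odd degree, and in particular not the coordinate itself, is degenerate at any frequency for any stochastic parameter.

Some of the tools have precedents. Comparing derivatives of sums along different backward orbits is a familiar transversality device \cite{Dolgopyat,Tsujii}. Gao and Shen \cite{GS} continued related sums to a slit plane, for polynomial observables over Misiurewicz--Thurston quadratic maps, and exploited odd degree. The continuation of solutions of cohomological equations from a whole Julia set appears in the work of Zdunik \cite{Zdunik} and, for hyperbolic polynomials, of He \cite{He}. In our setting the equation is known only almost everywhere on a real attractor. This attractor may consist of many small intervals, and the critical orbit may be dense in them. Step 3 of Appendix C overcomes this.

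In summary, for almost every growth parameter the `0-1' test identifies the dynamics of Ricker's model from a single population series, at every frequency outside $\pi\mathbb Q$. The lower bound on diffusion holds at every stochastic parameter. Our constants are not explicit, and we do not decide which alternative holds at a particular value such as $A=20$. On the exceptional null set of parameters we claim only Theorem 1 and Corollary 2, where they apply.

\bigskip\noindent{\Large\bf Appendix A}
\setcounter{equation}{0}\def\theequation{A.\arabic{equation}}\medskip

We first bring $F$ to the standard form of an S-unimodal map. The function
\[
\sigma(x)=\operatorname{sgn}(x-1)\sqrt{1-xe^{1-x}}
\]
is an analytic diffeomorphism of $[0,\infty)$ onto $[-1,1)$, and $F=(A/e)(1-\sigma^2)$. So $\sigma$ conjugates $F$ to
\begin{equation}
f_A(s)=\sigma\big((A/e)(1-s^2)\big).
\end{equation}
This is an even analytic map of $[-1,1]$ with a quadratic critical point, $f_A(-1)=-1$ and $f_A'(-1)=A$.

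Let $\mathcal S$ denote the Schwarzian derivative, and put $t=x-1\ge-1$ and $h(t)=2(e^t-1-t)/t^2$. The chain rule gives
\begin{equation}
\mathcal S\sigma=\mathcal SF+\frac32\Big(\frac{\sigma'}{\sigma}\Big)^2
=\frac3{2t^2}\Big[h(t)^{-2}-\Big(1-\frac{2t}3+\frac{t^2}3\Big)\Big].
\end{equation}
By Jensen's inequality, $h(t)=\int_0^12(1-\tau)e^{\tau t}d\tau\ge e^{t/3}$. The function $e^{2t/3}(1-2t/3+t^2/3)$ has derivative $\frac29t(1+t)e^{2t/3}$, so it is at least $1$ for $t\ge-1$. Hence $\mathcal S\sigma\le0$ and $\mathcal Sf_A<0$.

From now on we mostly use the variable $u=\ln x$, with
\[
b=\ln A,\qquad G(u)=u+b-e^u,\qquad w(u)=v(e^u).
\]
The critical point of $G$ is $0$. For stochastic $A$ we use the following standard facts about S-unimodal maps \cite{Ledrappier,Keller,BL,MS}.

(P1) The measure $\mu$ is unique and ergodic, and its Lyapunov exponent $\lambda$ is positive. It is equivalent to Lebesgue measure on its support $J$, and Lebesgue almost every orbit enters $J$.

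(P2) The set $J$ is a union of compact intervals $J_0,\dots,J_{m-1}$ with disjoint interiors, and $G(J_l)=J_{l+1}$ with indices modulo $m$. The critical point is interior to $J_0$ and is not periodic. Every subinterval of $J_0$ with nonempty interior has an iterate equal to $J_0$. The map $G^m$ is mixing on each $J_l$, so the eigenvalues of $(G,\mu)$ are $m$-th roots of unity.

Next we describe the inverse branches. The function $w$ is holomorphic in the strip $S=\{|\im u|<\pi\}$, whose open upper and lower halves we denote by $S^\pm$. On the convex set $S^+$ we have $\im G'<0$, so $G$ is injective there. It tends to infinity at both ends of $S^+$, maps $\mathbb R$ onto $(-\infty,b-1]$, and maps the line $\im u=\pi$ onto itself. For $u\in S^+$ and $t=\im u$,
\begin{equation}
\im G(u)=t-e^{\re u}\sin t<\pi. \label{imG}
\end{equation}
Where this imaginary part vanishes, $G(u)=b+\ln(t/\sin t)-t\cot t>b-1$. Therefore
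\begin{equation}
G:S^+\to\{\im\zeta<\pi\}\setminus(-\infty,b-1]\quad\text{is a conformal bijection.} \label{conf}
\end{equation}
The symmetric statement holds for $S^-$. With $S_1=S\cap G^{-1}(S)$, the map $G:S_1\to S$ is thus a double covering branched only over $b-1$. Its deck involution $\iota$ restricts to a decreasing analytic diffeomorphism of $\mathbb R$ that fixes $0$.

A \emph{past} over an open interval $Y$ is a sequence of analytic maps $g_k:Y\to\mathbb R$ with $g_0=\mathrm{id}$ and $G\circ g_{k+1}=g_k$. It is determined by the sequence $s$ of signs of $g_1,g_2,\dots$. Let $P\subset J$ be the closure of the orbit of $b-1$. We need two extension properties.

(E1) Each $g_k$ extends to a univalent map of $S_Y=S^+\cup Y\cup S^-$ into $S$.

(E2) If $U\subset S$ is a disc centred on $\mathbb R$ and disjoint from $P$, then $g_k|_{S^+}$ extends to a univalent map of $S^+\cup U$ into $S$.

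Both follow by induction. The domains are simply connected, and $G^k\circ g_k=\mathrm{id}$. The map $g_k$ omits $b-1$: on $Y$ because $g_{k+1}$ is differentiable, off the real axis because $G$ is real, and on $U$ because $U\cap P=\emptyset$. So $g_k$ lifts through the covering.

\bigskip\noindent{\Large\bf Appendix B}
\setcounter{equation}{0}\def\theequation{B.\arabic{equation}}\medskip

We work in the natural extension of $(G,\mu)$. It consists of the two-sided orbits $(u_k)_{k\in\mathbb Z}$, with the shift $T$ and an ergodic invariant probability $\hat\mu$. Fix $\theta=e^{-\lambda/2}$.

Let $Y$ be a bounded open interval with rational endpoints, $2Y$ the concentric interval of twice its length, and $C$ an integer. Let $\Gamma$ be the set of sign sequences of those pasts over $2Y$ which satisfy $|g_k|\le C$ and $|g_k'|\le C\theta^k$ on $2Y$ for all $k$. The corresponding \emph{box} is
\[
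\{u_0\in Y,\ (\operatorname{sgn}u_{-k})_{k\ge1}\in\Gamma\}\cong\Gamma\times Y .
\]
In it $u_{-k}=g_k(u_0)$. The unstable manifold theorem (\cite{Ledrappier}; \cite[Section 4]{Dobbs}) says that, along almost every backward orbit, all inverse branches are defined on a common neighbourhood of $u_0$ and have derivatives $O(\theta^k)$ there. Hence the countably many boxes cover almost everything. We discard those of measure zero.

On a box,
\begin{equation}
d\hat\mu=\rho_s(u)\,du\,d\nu(s), \label{dis}
\end{equation}
where $\nu$ is a finite measure on $\Gamma$ and the $\rho_s$ are probability densities on $Y$ with uniformly Lipschitz logarithms. This description is due to Ledrappier \cite{Ledrappier}, and we recall why it holds.

Let $\rho$ be the density of $\mu$. Given $u_0\in Y$ and the first $k$ signs, $u_0$ has density proportional to $\rho(g_k(u))|g_k'(u)|$. By the theorems of Lebesgue and Egorov there is a set of positive measure, consisting of points $t$ with $\rho(t)>0$, on which
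$|I|^{-1}\int_I|\rho/\rho(t)-1|\to0$
uniformly as intervals $I\ni t$ shrink. Almost surely $u_{-k}$ lies in this set for infinitely many $k$. Along these $k$ the conditional density differs from $|g_k'|/|g_k(Y)|$ by $o(1)$ in $L^1$. By (E1) and Koebe's theorem, $|g_k''/g_k'|$ is bounded on $Y$ uniformly in $k$ and $s$. Martingale convergence and the Arzel\`a--Ascoli theorem now give Eq.~(\ref{dis}).

Fix $c$, put $z=e^{-ic}$, and define on each box
\begin{equation}
\phi_s(u)=\sum_{k\ge1}z^k(w\circ g_k)'(u). \label{phi}
\end{equation}
Appendix C proves the following statement.

\medskip\noindent{\bf Proposition 4.} {\it If, on every box, the function $\phi_s$ is the same for $\nu$-almost every $s$, then $c$ is degenerate.}
\medskip

Assume that $c$ is not degenerate. Then there are a box and a point $u_*\in Y$ such that $s\mapsto\phi_s(u_*)$ is not almost everywhere constant. Let $\beta(s)$ be the complex conjugate of its deviation from its mean. Then $\beta$ is bounded, $\int\beta\,d\nu=0$, and $\int\beta(s)\phi_s(u_*)\,d\nu>0$. For a smooth bump function $\eta\ge0$ supported sufficiently near $u_*$,
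\begin{equation}
\iint\beta(s)\eta(u)\phi_s(u)\,du\,d\nu(s)\ne0. \label{nz}
\end{equation}
Define $\xi(s,u)=-\beta(s)\eta'(u)/\rho_s(u)$ on the box and $\xi=0$ elsewhere. This function has three properties.

First, $\int\beta\,d\nu=0$ implies that $\xi$ has mean zero against every bounded function of $u_0$. In particular $\E\xi=0$, and $\kappa_k:=\E[\xi\,w(u_{-k})]$ vanishes for $k\le0$.

Second, for $k\ge1$ integration by parts gives
\begin{equation}
\kappa_k=\iint\beta(s)\eta(u)(w\circ g_k)'(u)\,du\,d\nu(s)=O(\theta^k).
\end{equation}
So $\hat\kappa(t)=\sum_k\kappa_ke^{ikt}$ is continuous, and $\hat\kappa(-c)\ne0$ by Eq.~(\ref{nz}).

Third, $\xi$ has summable autocorrelations. Indeed, the functions $\xi(s',\cdot)$, extended by zero, are uniformly Lipschitz on $\mathbb R$. At the point $(s,u)$ of the box, $\xi\circ T^{-k}$ equals $\xi(s',g_k(u))$, where $s'$ is $s$ with its first $k$ signs deleted. It therefore oscillates by $O(\theta^k)$ as $u$ varies in $Y$. Since $\int\eta'=0$, we get $\E[\xi\,\overline{\xi\circ T^{-k}}]=O(\theta^k)$. Consequently there is $C_\xi$ such that, for all finite sequences $(d_k)$,
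\begin{equation}
\E\Big|\sum_kd_k\,\xi\circ T^k\Big|^2\le C_\xi\sum_k|d_k|^2. \label{bessel}
\end{equation}

Now let $V=\sum_ja_jw(u_j)$. We have
\[
\E\Big[(V-\E V)\sum_kd_k\,\xi\circ T^k\Big]=\sum_kd_k\sum_ja_j\kappa_{k-j}.
\]
Apply the Cauchy--Schwarz inequality and Eq.~(\ref{bessel}), and take the supremum over $(d_k)$. With Parseval's identity this yields
\begin{equation}
\Var V\ge\frac1{C_\xi}\sum_k\Big|\sum_ja_j\kappa_{k-j}\Big|^2
=\frac1{2\pi C_\xi}\int_0^{2\pi}\Big|\sum_ja_je^{ijt}\Big|^2|\hat\kappa(t)|^2dt. \label{spec}
\end{equation}
For $a_j=e^{ijc}$, $1\le j\le n$, Fej\'er's theorem gives
\[
\liminf_{n\to\infty} n^{-1}\Var Z_n\ge|\hat\kappa(-c)|^2/C_\xi>0 .
\]
This is Theorem 1(a). If no frequency is degenerate, compactness of the circle provides finitely many functions $\xi$ whose transforms $\hat\kappa$ have no common zero. Adding the corresponding inequalities (\ref{spec}) proves Theorem 1(b).

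\bigskip\noindent{\Large\bf Appendix C}
\setcounter{equation}{0}\def\theequation{C.\arabic{equation}}\medskip

Steps 1--5 prove Proposition 4, and Step 6 proves Theorem 1(c).

\emph{Step 1: an equation on the attractor.} The series in Eq.~(\ref{phi}) is the restriction to the box of
\[
\phi=\sum_{k\ge1}z^k\,\frac{w'(u_{-k})}{(G^k)'(u_{-k})},
\qquad\text{and}\qquad (\phi\circ T)\,G'(u_0)=z\big(w'(u_0)+\phi\big).
\]
By hypothesis, $\phi$ is a function of $u_0$ on each box. Suppose two boxes lie over overlapping intervals $Y$ and $Y'$. Their parts over $Y\cap Y'$ have positive measure by Eq.~(\ref{dis}), and both lie in one box over $Y\cap Y'$. So the two functions agree there. Thus $\phi=\psi(u_0)$ almost surely for a single function $\psi$, and
\begin{equation}
(\psi\circ G)\,G'=z(w'+\psi)\qquad\text{almost everywhere on }J. \label{psi}
\end{equation}
Fix a box with $Y\subset J_0$, and $s$ with $\phi_s=\psi$ on $Y$.

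By (E1) and Koebe's theorem, $g_k'=O(\theta^k)$ on compact subsets of $S_Y$. The images of such a set therefore approach a bounded real interval, near which $w'$ is bounded. Hence $\phi_s$ is holomorphic in $S_Y$. The same argument with (E2) shows that
\begin{equation}
\phi_s|_{S^+}\text{ continues analytically across every real point outside }P. \label{cont}
\end{equation}

\emph{Step 2: analyticity on each $J_l$.} Say that $\psi$ is analytic on a compact interval if it agrees almost everywhere on it with a function analytic in a neighbourhood. Choose a compact interval $I\subset Y$ whose endpoints are never mapped to $0$. As $0$ is not periodic, it is not an endpoint of any $G^n(I)$.

Suppose that $\psi$ is analytic on $I'=G^n(I)$, and put $\omega=z(w'+\psi)$. Take an interval of monotonicity in $I'$ whose image is all of $G(I')$. Inverting $G$ on it, Eq.~(\ref{psi}) gives $\psi=(\omega/G')\circ G^{-1}$, which is analytic except possibly at the critical value. If $0\in I'$, then Eq.~(\ref{psi}) and $G\circ\iota=G$ give
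\begin{equation}
\omega=(\omega\circ\iota)\,\iota'\qquad\text{near }0. \label{sym}
\end{equation}
A primitive of $\omega$ is then $\iota$-invariant, so it is an analytic function of $G(u)$. The derivative of that function continues $\psi$ through the critical value. Thus $\psi$ is analytic on $G(I')$.

By induction and (P2), $\psi$ agrees almost everywhere on each $J_l$ with an analytic function $\psi_l$, and
\begin{equation}
(\psi_{l+1}\circ G)\,G'=z(w'+\psi_l)\qquad\text{on }J_l. \label{psil}
\end{equation}

\emph{Step 3: continuation along the real line.} Let $I_*\supset J_0$ be the largest open interval to which $\psi_0$ continues analytically. By the identity theorem, this continuation and $\phi_s$ together define a holomorphic function on $S^+\cup I_*\cup S^-$. From now on $\omega=z(w'+\psi_0)$. By Eq.~(\ref{sym}), $(\omega\circ\iota)\iota'$ continues $\omega$ to $\iota(I_*)$. Maximality gives $\iota(I_*)=I_*$.

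Suppose that $I_*\ne\mathbb R$. Then $I_*=(t_-,t_+)$ with finite $t_-<0<t_+$ and $G(t_-)=G(t_+)$. By Eq.~(\ref{cont}) and maximality, both endpoints belong to $P\subset J$. So $t_-\in J_k$ and $t_+\in J_l$, where $k,l\ne0$ because $J_0\subset I_*$. Neither $J_k$ nor $J_l$ contains $0$, so they lie on opposite sides of $0$ and are disjoint. But $G^m(t_-)=G^m(t_+)$ belongs to both, a contradiction. Hence $\psi_0$ is holomorphic in $S$.

\emph{Step 4: continuation to the plane.} Let $X$ be a primitive of $\omega$ on $S$. It is $\iota$-invariant near $0$, and hence on the connected set $S_1$. Therefore $X=\chi\circ G$ on $S_1$ with $\chi$ holomorphic in $S$. By Eq.~(\ref{psil}), $\chi'=\psi_1$ on $J_1$.

By Eq.~(\ref{conf}), the function $X\circ(G|_{S^+})^{-1}$ is holomorphic in the whole lower half-plane, and it agrees with $\chi$ on $S^-$. The upper half-plane is symmetric. So $\chi$ is entire.

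\emph{Step 5: the functions $\psi_l$ coincide.} Starting from $\psi_m=\psi_0$ and using Eq.~(\ref{psil}) for $l=m-1,\dots,1$, we continue every $\psi_l$ analytically to $\mathbb R$. All the equations (\ref{psil}) then hold on $\mathbb R$. The differences $d_l=\psi_{l+1}-\psi_l$ satisfy $(d_{l+1}\circ G)G'=zd_l$. Hence, for $u\in Y$,
\[
|d_0(u)|=|d_0(g_{km}(u))|\,|g_{km}'(u)|\to0\qquad(k\to\infty).
\]
Thus $\psi_0=\psi_1=\chi'$. Integrating Eq.~(\ref{psil}) for $l=0$ gives
\begin{equation}
w=e^{ic}\chi\circ G-\chi+\mathrm{const}, \label{final}
\end{equation}
which is Eq.~(\ref{deg}). Proposition 4 is proved.

\emph{Step 6: tempered observables.} Suppose that Eq.~(\ref{final}) holds with $\chi$ entire. It then holds throughout $S$.

Every $\zeta\in\mathbb C$ has a preimage $u\in S$ with $\re u\ge0$. For $\zeta\in(-\infty,b-1]$ take the nonnegative real preimage. For other $\zeta$ with $\im\zeta\le0$ take the preimage in $S^+$, for which Eq.~(\ref{imG}) gives $e^{\re u}\ge t/\sin t>1$. The upper half-plane is symmetric.

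Since $e^u=u+b-\zeta$, we have $|e^u|/|\zeta|\to1$ as $|\zeta|\to\infty$, and eventually $|u|\le|\zeta|/2$. Write $\|\chi\|_R=\max_{|\zeta|\le R}|\chi(\zeta)|$. If $v$ is tempered, Eq.~(\ref{final}) gives, for some $k\ge1$ and all large $R$,
\[
\|\chi\|_R\le\|\chi\|_{R/2}+CR^k .
\]
So $\|\chi\|_R=O(R^k)$ and $\chi$ is a polynomial. Its degree $d$ is positive because $v$ is not constant. Let $q$ be its leading coefficient.

Now $v(x)=e^{ic}\chi(\ln x+b-x)-\chi(\ln x)+\mathrm{const}$ is a polynomial in $x$ and $\ln x$. The monomials $x^j(\ln x)^l$ are linearly independent and $v$ is real, so all coefficients are real. Those of $x^d$ and $(\ln x)^d$ are
\begin{equation}
(-1)^de^{ic}q\qquad\text{and}\qquad(e^{ic}-1)q .
\end{equation}
Their ratio is real only if $c\in\pi\mathbb Z$. The first is nonzero, which excludes $v=\ln x$. For $v=x$ the second must vanish, so $c\in2\pi\mathbb Z$, and Eq.~(\ref{cob}) shows that these frequencies are degenerate. This proves Theorem 1(c).

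For the logistic family take $G(u)=b-u^2$, $S=S_1=\mathbb C$ and $\iota(u)=-u$, with critical value $b$. Let $w$ be entire and real on $\mathbb R$. Properties (P1), (P2), (E1) and (E2) still hold, so Appendix B and Steps 1--5 are unchanged, the second half of Step 4 being unnecessary. If $w$ is a polynomial, Step 6 with $|u|\sim|\zeta|^{1/2}$ shows that $\chi$ is a polynomial. Then $\deg w=2\deg\chi$ is even. Hence every real polynomial of odd degree satisfies Eq.~(\ref{floor}).

\bigskip\noindent{\Large\bf Appendix D}
\setcounter{equation}{0}\def\theequation{D.\arabic{equation}}\medskip

Avila and Moreira \cite[Theorem A]{AM} proved the following dichotomy. If an analytic family of S-unimodal maps contains a map with a hyperbolic attracting cycle, then almost every map in the family either has such a cycle or is Collet--Eckmann. The latter means that the derivative grows exponentially along the orbit of the critical value. By Appendix A this applies to $f_A$, since the critical point is fixed at $A=e$.

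In the first case the cycle attracts almost every orbit, and Eq.~(\ref{per}) proves Theorem 3(a). We turn to the Collet--Eckmann case, where $A$ is stochastic and the exponent is positive.

Such a map is modelled by a Young tower with exponential tails \cite{BLS}. The intervals of monotonicity of its iterates shrink exponentially \cite{NS}, so the tower is uniform in the sense of Ref.~\cite{CG} and projects to the interval in a Lipschitz way. Let $m$ now denote the period of the tower. Its cyclic pieces give probabilities $\mu_0,\dots,\mu_{m-1}$ with average $\mu$ and $F_*\mu_l=\mu_{l+1}$. Write $\E_l$ for the expectation under $\mu_l$.

We use the concentration inequality of Chazottes and Gou\"ezel \cite[Theorem 3.1]{CG}, applied to $F^m$. It gives a constant $C$ such that every real function $H(x_1,\dots,x_k)$ with Lipschitz constant $\ell_j$ in the $j$-th variable satisfies
\begin{equation}
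\mu_l\big(|H-\E_lH|>t\big)\le2\exp\Big(-\frac{t^2}{C\sum_j\ell_j^2}\Big). \label{conc}
\end{equation}
Passing from $F^m$ to $F$ only changes $C$, because $F$ is Lipschitz. Below, $v(x)=x$, and constants may depend on $A$, $c$ and $\varepsilon$.

The sequence $\E_lx_j$ has period $m$ in $j$, and $mc\notin2\pi\mathbb Z$. So $\E_lZ_n=O(1)$, and Eq.~(\ref{conc}) gives, for a suitable $C_1$,
\begin{equation}
\E\exp\big(|Z_n|^2/C_1n\big)\le2. \label{subg}
\end{equation}
By Eq.~(\ref{Dj}) and convexity, $\exp(M_N(n)/C_1n)$ is at most the $N$-th Birkhoff average of $\exp(|Z_n|^2/C_1n)$. The maximal ergodic inequality yields
\[
\mu\Big(\sup_NM_N(n)>2C_1n\ln n\Big)\le2n^{-2}.
\]
The Borel--Cantelli lemma gives the upper bound in Eq.~(\ref{finite}) for $\mu$-almost every $x_0$.

For the lower bound take $2\le L\le n$, and consider
\[
\Delta_j=D_{j+L}-D_j=\re\big(e^{ijc}W\circ F^j\big),\qquad
W=\sum_{k=1}^L\big(e^{i(n+k)c}x_{n+k}-e^{ikc}x_k\big).
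\]
Equation (\ref{floorx}) gives $\E|W|^2\ge4\delta(L-1)\sin^2(c/2)$, and Eq.~(\ref{subg}) gives $\E|W|^4\le CL^2$. By H\"older's inequality,
\begin{equation}
\E|W|\ge\frac{(\E|W|^2)^{3/2}}{(\E|W|^4)^{1/2}}\ge\delta_1\sqrt L .
\end{equation}
For every complex $\zeta$ we have $|\re\zeta|+|\re(e^{imc}\zeta)|\ge|\sin mc|\,|\zeta|$. Therefore
\[
\E_l|\Delta_j|+\E_l|\Delta_{j+m}|\ge|\sin mc|\;\E_{l+j}|W|,
\]
and $\sin mc\ne0$. Put $H=\sum_{j=1}^{N-L}|\Delta_j|$ and sum over blocks of $2m$ consecutive indices. For $N\ge\max(2L,8m)$ we obtain
\begin{equation}
\E_lH\ge2\delta_2N\sqrt L,\qquad\delta_2>0 .
\end{equation}

The function $H$ depends on at most $2N$ of the variables $x_k$, with Lipschitz constant at most $2L$ in each. By Eq.~(\ref{conc}), averaged over $l$,
\begin{equation}
\mu\big(H<\delta_2N\sqrt L\big)\le2e^{-\delta_3N/L},\qquad\delta_3>0. \label{dev}
\end{equation}
On the other hand, $H^2\le N\sum_j\Delta_j^2\le4N^2M_N(n)$. Outside the event in Eq.~(\ref{dev}) we thus have $M_N(n)\ge\delta_2^2L/4$.

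Choose $L=\lfloor\varepsilon\delta_3n/(3\ln n)\rfloor$. The sum of the probabilities (\ref{dev}) over all $N\ge\varepsilon n$ is at most
\[
2(1+L/\delta_3)\,n^{-3}=O(n^{-2}).
\]
The Borel--Cantelli lemma gives the lower bound in Eq.~(\ref{finite}) for $\mu$-almost every $x_0$.

Finally, by (P1), for Lebesgue almost every $x_0>0$ there is $k$ with $x_k\in J$. Since $F(J)=J$, there is $x_0'\in J$ with $F^k(x_0')=x_k$. Images and preimages of null sets under $F$ are null, so for almost every $x_0$ the point $x_0'$ satisfies both bounds. The two orbits agree from time $k$ on. Their displacements $p$, and hence their values of $\sqrt{M_N(n)}$, differ by a quantity bounded uniformly in $N$ and $n$. This completes the proof of Theorem 3.

\end{document}
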